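\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\KA}{\mathbb{KA}}
\newcommand{\AP}{\mathbb{AP}}
\newcommand{\OV}{\mathbb{OV}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\wt}{\mathrm{wt}}

\title{The $2$-ranks, automorphism groups and isomorphism classes\\ of the $3$-designs from Kasami APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $n$ and $\gcd(i,n)=1$, Tang constructed a $3$-design $\KA_{n,i}$ on $2^n$ points from a Kasami APN function. This paper classifies these designs for all odd $n\ge5$. The binary code of each design is described, and its dimension is given by a closed formula. It follows that the $\phi(n)/2$ designs are pairwise non-isomorphic and that their codes are pairwise inequivalent, as Tang conjectured. The full automorphism group of each design and of each code is $\AGaL(1,2^n)$. Tang also conjectured that the Welch and Niho APN functions always give $3$-designs. Both of these conjectures are shown to fail for infinitely many $n$.
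\end{abstract}

\section{Introduction}

A $t$-$(v,\kappa,\lambda)$ \emph{design} consists of $v$ points and a collection of $\kappa$-subsets, called blocks, such that any $t$ points lie in exactly $\lambda$ blocks. Its \emph{binary code} is the $\gf(2)$-span of the characteristic functions $f_B$ of its blocks $B$. The dimension of this code is the \emph{$2$-rank} of the design.

Throughout, $n\ge5$ is odd, $q=2^n$, and $\tr$ is the absolute trace of $\gf(q)$. Fractions in exponents are read modulo $q-1$. The Walsh transform of a Boolean function $f$ is $\hat f(\mu)=\sum_x(-1)^{f(x)+\tr(\mu x)}$. The maps $x\mapsto ax+b$ with $a\ne0$ form the group $\GA_1(q)$, and together with $x\mapsto x^2$ they generate $\AGaL(1,q)$. For $B\subseteq\gf(q)$, let $\bS(B)$ be the incidence structure on $\gf(q)$ whose blocks are the images of $B$ under $\GA_1(q)$.

Let $1\le i<n$, $\gcd(i,n)=1$ and $s=2^{2i}-2^i+1$. Put
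\[
\Delta_i=\{(x+1)^s+x^s+1:x\in\gf(q)\},\qquad
KA_{n,i}=\{x\in\gf(q):x^{2^i+1}\notin\Delta_i\}.
\]
Write $\KA_{n,i}=\bS(KA_{n,i})$, and let $\sC_{n,i}$ be its binary code. The main theorem of Tang \cite{Tang} is the following.

\begin{theorem}[\cite{Tang}]\label{thm:tang}
The stabilizer of $KA_{n,i}$ in $\GA_1(q)$ is trivial, and $\KA_{n,i}$ is a $3$-$(q,q/2,q(q-4)/8)$ design.
\end{theorem}

The indices $i$ and $n-i$ give the same design. Theorem \ref{thm:tang} does not say whether the remaining $\phi(n)/2$ designs are really different. From computations for $n=5,7$, Tang conjectured that they are pairwise non-isomorphic (the first assertion of Conjecture 5) and that their codes are pairwise inequivalent (Conjecture 7). He also predicted the weight enumerator of $\sC_{n,1}$ (Conjecture 6). We number the conjectures as in the arXiv version of \cite{Tang}.

A second construction in \cite{Tang} attaches to an APN permutation $x^s$ the structure
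\[
\AP_{n,s}=\bS(B_s),\qquad B_s=\{(x+1)^s+x^s:x\in\gf(q)\}.
\]
Conjectures 1 and 2 there concern its $3$-design property for Kasami exponents, and Conjectures 3 and 4 assert this property for Welch and Niho exponents. The property is equivalent to Carlet's cyclic-additive difference set condition \cite{Carlet}. Nagy, McNeil and Vajda \cite{NMV} recently proved that condition for all Kasami exponents, after partial results in \cite{NV}. Their theorem does not concern isomorphism, codes, or the Welch and Niho exponents.

In this paper we strengthen Theorem \ref{thm:tang} to a classification, valid for all odd $n\ge5$ and all $i$. We determine $\sC_{n,i}$ and show that its dimension alone separates the $\phi(n)/2$ designs (Theorem \ref{thm:rank}). We then find the full automorphism groups (Theorem \ref{thm:aut}). Finally, we disprove Conjectures 3 and 4 (Theorem \ref{thm:welch}).

The closest earlier work on ranks is that of Dillon and Dobbertin \cite{DD}, who used trace expansions to find the $2$-ranks of the cyclic difference sets attached to $\Delta_i$. We start from the same expansions. The codes here are spanned by an affine orbit rather than a cyclic one, so a different count is needed.

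Section \ref{sec:char} computes the characteristic function of the base block. Section \ref{sec:code} treats the codes, and Section \ref{sec:aut} the automorphism groups. Section \ref{sec:welch} deals with the Welch and Niho functions. Section \ref{sec:summary} lists what is proved and what remains open.

\section{The characteristic function of the base block}\label{sec:char}

Let $Q=2^i$, and let $i'$ be the inverse of $i$ modulo $n$, with $1\le i'<n$. Dobbertin's polynomials \cite{Dob} start from $A_1=x$, $A_2=x^{Q+1}$, $A_1'=0$ and $A_2'=x^{Q-1}$, and both sequences satisfy
\[
X_{j+2}=x^{Q^{j+1}}X_{j+1}+x^{Q^{j+1}-Q^j}X_j\qquad(j\ge1).
\]
Put $R_i=A_1+\dots+A_{i'}+A'_{i'}$. We use two known results, stated here for odd $n$.

\begin{lemma}\label{lem:known}
(1) \textup{(\cite{Dob})} If $i'$ is odd, then $\rho(z)=z^{Q+1}/\sum_{j=1}^{i'}z^{Q^j}$ permutes $\gf(q)^*$, and $R_i(\rho(z))=z$.

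(2) \textup{(\cite{HK})} For $v\in\gf(q)^*$ and either parity of $i'$, the polynomial $X^{Q+1}+X+v^{-1}$ has exactly one zero in $\gf(q)$ if and only if $\tr(R_i(v))=0$.
\end{lemma}

The next lemma is a form of the trace expansion in \cite{Dob,DD}. We include a proof because both parities of $i'$ are needed.

\begin{lemma}\label{lem:R}
One has $KA_{n,i}=KA_{n,n-i}$, and the characteristic function of this set is $\tr(R_i(x^{Q+1}))$.
\end{lemma}

\begin{proof}
Replacing $i$ by $n-i$ multiplies $s$ and $Q+1$ by powers of $2$ modulo $q-1$. Since $\Delta_i$ is closed under squaring, the first assertion follows.

For $c\ne0$, substitute $X=y^{Q-1}/c$. The zeros of $X^{Q+1}+X+c^{-Q-1}$ then correspond bijectively to the nonzero solutions of
\[
y^Q+cy+y^{1/Q}=0.
\]
This equation is the same for $i$ and $n-i$. By Lemma \ref{lem:known}(2), so is the function $\tr(R_i(c^{Q+1}))$. As $n$ is odd, we may therefore assume that $i'$ is odd.

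For $x\notin\gf(2)$, clearing denominators gives
\[
(x+1)^s+x^s+1=\frac{(x+x^Q)^{Q+1}}{(x^2+x)^Q}=\rho(x+x^Q).
\]
Here $x+x^Q$ runs over the nonzero elements of trace $0$. Also $0\in\Delta_i$ and $R_i(0)=0$. Lemma \ref{lem:known}(1) now gives $\Delta_i=\{v:\tr(R_i(v))=0\}$.
\end{proof}

From now on, $k$ is the integer determined by
\[
ik\equiv\pm1\pmod n,\qquad 1\le k\le\frac{n-1}{2}.
\]
It determines the pair $\{i,n-i\}$. In the proofs we choose $i$ in this pair so that $ik\equiv1\pmod n$. For $j\in\mathbb Z_n$ and $S\subseteq\mathbb Z_n$, write
\[
x_j=x^{Q^j},\qquad x_S=\prod_{j\in S}x_j.
\]
Then $x_j^2=x_{j+k}$. The $x_S$ are the monomials $1,x,\dots,x^{q-1}$, so they form a basis of the functions $\gf(q)\to\gf(q)$. We call $|S|$ the \emph{degree} of $x_S$. The symbol $[a,b]$ denotes an interval of integers, empty if $a>b$.

Define $U_j$ and $V_j$ by $U_0=V_1=0$, $U_1=V_0=1$ and the common recurrence
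\begin{equation}\label{eq:rec}
X_{j+1}=x_{k+j}X_j+X_{j-1}\qquad(j\ge1).
\end{equation}

\begin{proposition}\label{prop:phi}
The characteristic function of $KA_{n,i}$ is $f=\tr(\Phi)$, where
\[
\Phi=\sum_{j=1}^k x_0x_jU_j+x_0V_k.
\]
\end{proposition}

\begin{proof}
Both sides vanish at $0$. For $x\ne0$, evaluate Dobbertin's polynomials at $x^{Q+1}=x_0x_1$. Their recurrence becomes
\[
X_{j+2}=x_{j+1}x_{j+2}X_{j+1}+\frac{x_{j+2}}{x_j}X_j.
\]
Induction gives $A_j=x_0x_jU_j$ and $A'_j=x_jV_j/x_0$. Since $x_k=x_0^2$, the result follows from Lemma \ref{lem:R}.
\end{proof}

For $1\le j\le k$, put
\[
M_j=\{0,j\}\cup[k+1,k+j-1]\subseteq\mathbb Z_n.
\]
This set has $j+1$ elements, since $2k<n$. By \eqref{eq:rec}, $x_0x_jU_j$ is the sum of $x_{M_j}$ and some monomials $x_S$ with $S\subsetneq M_j$. Every monomial $x_S$ of $x_0V_k$ has $S\subsetneq M_k$. Taking the trace replaces each $x_S$ by $\sum_{t\in\mathbb Z_n}x_{S+t}$.

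\section{The binary codes of the designs}\label{sec:code}

Let $\cF$ be the family of all subsets of $\mathbb Z_n$ that lie in a translate of one of $M_1,\dots,M_k$. Our first main result is the following.

\begin{theorem}\label{thm:rank}
Put $m=\max(0,3k-1-n)$ and $h=\max(0,4k-1-n)$.

(1) The code $\sC_{n,i}$ consists of all Boolean functions of the form $\sum_{S\in\cF}c_Sx_S$ with $c_S\in\gf(q)$.

(2) The $2$-rank of $\KA_{n,i}$ is
\[
\dim\sC_{n,i}=1+n\left(2^{k+1}-2^m-k-\frac h2-\frac{m(n-m-6)}3\right).
\]

(3) For fixed $n$, this number is strictly increasing in $k$. Hence the $\phi(n)/2$ designs $\KA_{n,i}$ with $i<n/2$ are pairwise non-isomorphic, and their codes are pairwise inequivalent.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:span}
The $\gf(q)$-span $L$ of $\sC_{n,i}$ has basis $\{x_S:S\in\cF\}$. The function $f$ has degree $k+1$.
\end{lemma}

\begin{proof}
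The space $L$ is spanned by the functions $f(ax+b)$ with $a\ne0$. They have degree at most $k+1<n$. Under $x\mapsto ax$, the monomials $x_S$ with $S\ne\mathbb Z_n$ transform by distinct characters of $\gf(q)^*$. Hence $L$ contains every monomial that occurs in one of its elements. Moreover,
\[
(ax+b)_S=\sum_{T\subseteq S}a_Tb_{S\setminus T}x_T.
\]
So $L$ is spanned by the $x_T$ such that $T\subseteq S$ for some monomial $x_S$ of $f$. All these $T$ lie in $\cF$.

It remains to show that $x_{M_j}\in L$ for all $j$. We use downward induction on $j$. If $M_j$ lies in a translate of some $M_l$ with $l>j$, this follows from the induction hypothesis. Otherwise, the only terms of $\tr(\Phi)$ equal to $x_{M_j}$ are the $x_{M_j+t}$ with $M_j+t=M_j$. Their number divides $n$ and is thus odd, so $x_{M_j}$ occurs in $f$. In particular $x_{M_k}$ occurs in $f$, which gives the degree.
\end{proof}

\begin{lemma}\label{lem:count}
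Let $N_r$ be the number of $r$-subsets in $\cF$, and put
\[
P_r=2\binom{k-1}{r-1}+\binom{k}{r-1}-\binom{m}{r-1}.
\]
Then $N_0=1$, $N_1=n$, $N_2=n(2k-1-h/2)$, and
\[
N_3=n\left(P_3-\frac{m(n-m-3)}3\right),\qquad N_r=nP_r\quad(r\ge4).
\]
\end{lemma}

\begin{proof}
One has $M_j\setminus\{0\}\subseteq[j,j+k-1]$, with equality for $j=k$. So the nonempty members of $\cF$ are the translates of the following sets:
\begin{itemize}
\item[(a)] the subsets of $[0,k-1]$ containing $0$;
\item[(b)] $\{0\}\cup Y$ with $\emptyset\ne Y\subseteq[k,2k-1]$;
\item[(c)] $\{0,j\}\cup Y$ with $1\le j<k$ and $\emptyset\ne Y\subseteq[k+1,k+j-1]$.
\end{itemize}
The pairs in this list are $\{0,1\},\dots,\{0,2k-1\}$. Thus $N_2=n\min(2k-1,(n-1)/2)$, as claimed.

Let $r\ge3$. The \emph{gaps} of an $r$-subset of $\mathbb Z_n$ are the $r$ distances from an element to the next one in cyclic order. Their sum is $n$. Call a set \emph{short} if one of its gaps is at least $n-k+1$. Such a gap is unique, and the short sets are exactly the translates of the sets (a). There are $n\binom{k-1}{r-1}$ of them.

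A set (b) is short exactly when $Y\subseteq[n-k+1,2k-1]$, an interval with $m$ elements. No set (c) is short. So the number of $r$-sets in the list that are not short is
\[
\binom{k}{r-1}-\binom{m}{r-1}+\sum_{j=1}^{k-1}\binom{j-1}{r-2}
=\binom{k}{r-1}-\binom{m}{r-1}+\binom{k-1}{r-1}.
\]
Call $p\in S$ a \emph{start} of $S$ if $S-p$ is of type (b) or (c). We obtain $N_r=nP_r$ whenever no $r$-set has two starts.

Let $g_0$ be the gap before a start, and let $g_1,g_2,\dots$ be the gaps after it. From (b) and (c),
\begin{equation}\label{eq:gaps}
g_0\ge n-2k+1,\qquad g_0+g_1\ge n-k+1,\qquad g_1+g_2\ge k+1.
\end{equation}
Two non-adjacent starts would give four different gaps with sum at least $2(n-k+1)>n$. Suppose then that a start is immediately followed by another one. If $r\ge4$, we get $g_0+g_1\ge n-k+1$ and $g_2+g_3\ge k+1$, which is again impossible. If $r=3$, we get $g_1+g_2\ge n-k+1$, so $g_0\le k-1$, and \eqref{eq:gaps} forces $n\le3k-2$. This proves the lemma except when $r=3$ and $m>0$.

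In that case put $l=n-2k$, so that $1\le l\le k-2$. A triple is a translate of a set (b) exactly when, in some cyclic labelling of its gaps, $g_1\ge k$ and $g_0>l$. It is a translate of a set (c) exactly when some cyclic labelling has $g_1,g_2<k$ and $g_0<n-k$.

Consider a triple that is not short. If two gaps are at least $k$, then (b) applies. If two gaps are less than $k$ and the third is less than $n-k$, then (c) applies. The remaining triples have gaps $(a,n-k,k-a)$ with $1\le a<k$, and they belong to $\cF$ exactly when $a>l$. Hence
\[
N_3=\binom n3-n(n-2k).
\]
Substituting $m=3k-1-n$ shows that this is the stated value.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rank}}]
A binary code consists of the binary vectors in its $\gf(q)$-span. So Part (1) follows from Lemma \ref{lem:span}, and the dimension is $|\cF|$. Part (2) follows from Lemma \ref{lem:count} and
\[
\sum_{r\ge3}P_r=2^{k+1}-2^m-3k+m.
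\]

For Part (3), let $D(k)$ be the expression in parentheses in Part (2), considered for all integers $1\le k\le(n-1)/2$. Let $m',h'$ be the values of $m,h$ at $k+1\le(n-1)/2$. Then $h'-h\le4$, $0\le m'-m\le3$ and $m'\le k-1$. The term $m(n-m-6)/3$ changes by
\[
\frac{(m'-m)(n-6-m-m')}{3}\le3k-3,
\]
because either $m'=0$ or $n\le3k+1$. Therefore
\[
D(k+1)-D(k)\ge2^{k+1}-(2^{k-1}-1)-1-2-(3k-3)=3(2^{k-1}-k)+1>0.\qedhere
\]
\end{proof}

For $(n,i)=(5,1),(5,2),(7,1),(7,2)$, the formula gives $11,21,15,64$. These are the dimensions found by Magma in \cite{Tang}.

For $i=1$ one has $k=1$, and Part (1) gives
\[
\sC_{n,1}=\{\tr(ax^3+bx)+c:a,b\in\gf(q),\ c\in\gf(2)\}.
\]
This is the dual of the extended double-error-correcting BCH code, and that BCH code has parameters $[q,q-2n-1,6]$. The weights of $\sC_{n,1}$ other than $0$ and $q$ are $q/2\pm2^{(n-1)/2}$, each occurring $q(q-1)/2$ times, and $q/2$, occurring $q^2+q-2$ times \cite[Chapter 15]{MS}. This proves Conjecture 6 of \cite{Tang}.

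\section{The automorphism groups of the designs}\label{sec:aut}

\subsection{The full automorphism group}

Our second main result is the following.

\begin{theorem}\label{thm:aut}
(1) The full automorphism groups of $\KA_{n,i}$ and of $\sC_{n,i}$ both equal $\AGaL(1,q)$.

(2) For any $B\subseteq\gf(q)$, the structure $\bS(B)$ is isomorphic to $\KA_{n,i}$ if and only if $B$ is a block of $\KA_{n,i}$. If $B$ is closed under squaring, this holds if and only if $B=KA_{n,i}$ or $B=KA_{n,i}+1$.
\end{theorem}

We need a theorem of Berger and Charpin. It depends on the classification of finite simple groups, which was not used for Theorem \ref{thm:rank}.

\begin{lemma}[\cite{BC}]\label{lem:BC}
Let $C$ be a binary linear code with coordinate set $\gf(q)$ that is invariant under $\GA_1(q)$. Suppose that $C$ is not the zero code, the repetition code, or the dual of one of these. Then there is a divisor $e$ of $n$ such that the automorphism group of $C$ is $\AGaL(n/e,2^e)$, acting on $\gf(q)$ as a vector space over its subfield $\gf(2^e)$.
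\end{lemma}

\begin{lemma}\label{lem:norm}
If a permutation $\pi$ of $\gf(q)$ satisfies $\pi\,\GA_1(q)\,\pi^{-1}\subseteq\AGaL(1,q)$, then $\pi\in\AGaL(1,q)$.
\end{lemma}

\begin{proof}
Since $n$ is odd, the translations form the only Sylow $2$-subgroup of $\AGaL(1,q)$. So $\pi$ normalizes this subgroup. After composing with a translation, we may assume that $\pi$ is additive.

Now $\pi$ conjugates multiplication by a primitive element to a map $x\mapsto ax^{2^j}$ of order $q-1$. If $x\mapsto x^{2^j}$ had order $t>1$, the $t$-th power of this map would be multiplication by an element of $\gf(2^{n/t})$. Its order would then be at most $t(2^{n/t}-1)<q-1$. Hence $t=1$.

It follows that $\pi(ax)=\sigma(a)\pi(x)$ for a multiplicative bijection $\sigma$. As $\pi$ is additive, $\sigma$ is a field automorphism, and $\pi(x)=\pi(1)\sigma(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:aut}}]
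The largest degree of a function in $\sC_{n,i}$ is $k+1$, and $2\le k+1\le n-2$. So Lemma \ref{lem:BC} applies. Suppose that $e<n$. Then $n\ge3e$.

Put $S=M_k=\{0\}\cup[k,2k-1]$. The members of $\cF$ of size $k+1$ are the translates of $S$. We first choose a multiple $l\notin S$ of $e$ such that
\[
S'=\{l\}\cup[k,2k-1]\notin\cF.
\]
Take $l=e$ if $e<k$, and $l=n-e\ge2k$ otherwise. If $k=1$, the two elements of $S'$ differ by $e+1\not\equiv\pm1\pmod n$, so $S'\notin\cF$. If $k\ge2$, then $S$ consists of an isolated point and one run of $k$ consecutive points. The only translate of $S$ containing $[k,2k-1]$ is therefore $S$ itself, and again $S'\notin\cF$.

For a residue $c$ modulo $e$, put
\[
\Lambda_c=\sum_{j\equiv c\ (\mathrm{mod}\ e)}x_j,\qquad S_c=\{j\in S:j\equiv c\ (\mathrm{mod}\ e)\}.
\]
Then $\Lambda_0$ is the trace onto $\gf(2^e)$. For $y\in\ker\Lambda_0$, the map $x\mapsto x+y\Lambda_0(x)$ is a $\gf(2^e)$-linear bijection, so it preserves the code. Applying it to $x_S$ shows that the space $L$ of Lemma \ref{lem:span} contains
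\[
\prod_{c=0}^{e-1}\ \prod_{j\in S_c}(x_j+y_j\Lambda_c).
\]
A term with a repeated variable has degree at most $k$, because $x_j^2=x_{j+k}$. Since $\Lambda_c^2$ is a sum of squares, the part of degree $k+1$ is unchanged if the inner product is replaced by
\[
x_{S_c}+\Lambda_c\sum_{j\in S_c}y_jx_{S_c\setminus\{j\}}.
\]
Hence the coefficient of $x_{S'}$ is $yH(y)$, where
\[
H(y)=\prod_{c=1}^{e-1}\Bigl(1+\sum_{j\in S_c}y_j\Bigr).
\]
The function $H$ has degree at most $e-1$ on the binary space $\ker\Lambda_0$, whose dimension is $n-e>e-1$. Its values on this space therefore sum to $0$. Since $H(0)=1$, there is a nonzero $y\in\ker\Lambda_0$ with $H(y)\ne0$. Then $x_{S'}$ occurs in an element of $L$, contrary to Lemma \ref{lem:span}.

Thus $e=n$. Every automorphism of the design preserves its code. Conversely, $\AGaL(1,q)$ preserves the design, because $KA_{n,i}$ is closed under squaring. This proves Part (1).

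By Part (1) and Lemma \ref{lem:norm}, an isomorphism from $\bS(B)$ to $\KA_{n,i}$ lies in $\AGaL(1,q)$. It is thus an automorphism of $\KA_{n,i}$, and $B=a\,KA_{n,i}+b$ for some $a\ne0$ and $b$. If $B$ is closed under squaring, then also $B=a^2KA_{n,i}+b^2$. The stabilizer is trivial by Theorem \ref{thm:tang}, so $a=1$ and $b\in\gf(2)$. The converse statements are clear.
\end{proof}

\subsection{A comparison with other designs}

For an o-monomial $x^s$, Ding and Tang \cite{DT} studied $\OV_{n,s}=\bS(OV_{n,s})$, where $OV_{n,s}=\{x^s+x:x\in\gf(q)\}$. The second assertion of Conjecture 5 in \cite{Tang} is that $\KA_{n,i}$ is isomorphic to no $\AP_{n,s}$ and no $\OV_{n,s}$.

The base blocks of these structures are closed under squaring. The element $0$ belongs to $OV_{n,s}$ and $KA_{n,i}+1$, but not to $B_s$ or $KA_{n,i}$. So Theorem \ref{thm:aut} reduces the assertion to a comparison of sets:
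\begin{equation}\label{eq:reduce}
\AP_{n,s}\cong\KA_{n,i}\iff B_s=KA_{n,i},\qquad
\OV_{n,s}\cong\KA_{n,i}\iff OV_{n,s}=KA_{n,i}+1.
\end{equation}
The next result applies to every APN exponent, known or not.

\begin{proposition}\label{prop:AP}
If $3\nmid k$, then $\KA_{n,i}$ is not isomorphic to $\AP_{n,s}$ for any APN permutation $x^s$.
\end{proposition}

\begin{proof}
We compare the values of $I(B)=\sum_{c\in B\setminus\{1\}}(c+1)^{-1}$ on the two base blocks.

Put $\delta(x)=(x+1)^s+x^s+1$. This function maps the pairs $\{x,x+1\}\ne\{0,1\}$ bijectively onto $(B_s+1)\setminus\{0\}$. Since $n$ is odd, the group of order $6$ generated by $x\mapsto x+1$ and $x\mapsto1/x$ acts freely on $\gf(q)\setminus\gf(2)$. Each orbit consists of three pairs and contributes
\[
\frac1{\delta(x)}+\frac1{\delta(1/x)}+\frac1{\delta(1/(x+1))}
=\frac{1+x^s+(x+1)^s}{\delta(x)}=1.
\]
The number $(q-2)/6$ of orbits is odd, so $I(B_s)=1$.

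On the other hand, $I(KA_{n,i})$ is the coefficient of $x$ in $f(x+1)$. A term $x_S$ of $\Phi$ contributes $|S|$ to this coefficient. Let $F_j$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. By \eqref{eq:rec}, $U_j$ has $F_j$ terms, all of degree congruent to $j-1$ modulo $2$. Likewise $V_k$ has $F_{k-1}$ terms, all of degree congruent to $k$. Hence
\[
I(KA_{n,i})\equiv\sum_{j=1}^k(j+1)F_j+(k+1)F_{k-1}\equiv F_k+1\pmod2,
\]
where the last step follows by induction on $k$. If $3\nmid k$, then $F_k$ is odd and $I(KA_{n,i})=0$. Now apply \eqref{eq:reduce}.
\end{proof}

Complementing all blocks of $\KA_{n,i}$ gives a $3$-design $\overline{\KA}_{n,i}$ with the same parameters. Part (2) below reflects the known relation between $\Delta_2$ and the Segre hyperoval \cite{DD}.

\begin{proposition}\label{prop:comp}
(1) One has $\overline{\KA}_{n,i}\cong\KA_{n,j}$ if and only if $i,j\in\{1,n-1\}$. So the designs $\KA_{n,i}$ and their complements form exactly $\phi(n)-1$ isomorphism classes.

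(2) The Segre design $\OV_{n,6}$ equals $\overline{\KA}_{n,2}$. It is not isomorphic to any $\KA_{n,j}$.
\end{proposition}

\begin{proof}
Put $d=(2^i+1)/3$. By \cite[Lemma A1]{DD},
\begin{equation}\label{eq:DD}
\hat f(\mu)=\sum_x(-1)^{\tr(x^3+\mu^dx)}.
\end{equation}
This quadratic sum is nonzero exactly when $\tr(\mu^d)=1$.

By Theorem \ref{thm:aut}, the isomorphism in (1) holds if and only if the complement of $KA_{n,i}$ is $KA_{n,j}+1$. Comparing degrees forces $j\in\{i,n-i\}$, and the condition becomes $f(x+1)=f(x)+1$. This says that $\hat f(\mu)=0$ whenever $\tr(\mu)=0$, that is, $\tr(\mu^d)=\tr(\mu)$ for all $\mu$. Equivalently, $d$ is a power of $2$ modulo $q-1$, which means $i\in\{1,n-1\}$.

The map $x^6+x$ is two-to-one. So the Walsh coefficient of $f_{OV_{n,6}}$ is $0$ at $\mu=0$, and at $\mu\ne0$ it is
\[
-\sum_x(-1)^{\tr(\mu x^6+\mu x)}=-\sum_x(-1)^{\tr(x^3+\mu^{5/6}x)}=-\sum_x(-1)^{\tr(x^3+\mu^{5/3}x)}.
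\]
Comparison with \eqref{eq:DD} for $i=2$, together with (1), proves (2).
\end{proof}

\section{The structures from Welch and Niho APN functions}\label{sec:welch}

The Welch exponent is $2^{(n-1)/2}+3$. The Niho exponent is $2^{2r}+2^r-1$, where $4r\equiv-1\pmod n$. Both give almost bent, and hence APN, permutations \cite{CCD,HX}. Conjectures 3 and 4 of \cite{Tang} were based on the cases $n=5,7$.

\begin{theorem}\label{thm:welch}
Let $n=9p^a$, where $p\ge5$ is prime and $a\ge0$. If $s$ is the Welch or the Niho exponent, then $\AP_{n,s}$ is not a $3$-design.
\end{theorem}

For $n=9$ both exponents equal $19$. This case lies within the range $n\le11$ of the computer experiments in \cite{Carlet}, and we claim no priority for it. The proof of the theorem needs an exact count for $n=9$, which we derive in a form that can be checked by hand.

Let $N_B(u,v,w)$ be the number of $(x,y,z)\in B^3$ with $ux+vy+wz=0$. The following lemma is essentially in \cite{Tang}; see also \cite{NMV}.

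\begin{lemma}\label{lem:N}
Let $|B|=q/2$, and let $u,v,w\in\gf(q)^*$ satisfy $u+v+w=0$. Then
\[
8N_B(u,v,w)=q^2-\frac1q\sum_\alpha\hat f_B(\alpha u)\hat f_B(\alpha v)\hat f_B(\alpha w).
\]
If $\bS(B)$ is a $3$-design, then $8N_B(u,v,w)=q^2$.
\end{lemma}

\begin{proof}
The identity follows from the orthogonality of additive characters. The non-constant solutions of $ux+vy+wz=0$ form one regular orbit of $\GA_1(q)$ on ordered triples of distinct points, and there are $q-2$ such orbits. If $\bS(B)$ is a $3$-design, then $B^3$ meets all these orbits equally often. Hence
\[
N_B(u,v,w)=|B|+\frac{|B|(|B|-1)(|B|-2)}{q-2}=\frac{q^2}8.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:E}
Let $q=2^9$ and $g(x)=\tr(x^9+x^{13}+x^{17})$. Then $\hat f_{B_{19}}(\mu)=\hat g(\mu^{1/19})$ for all $\mu\ne0$.
\end{lemma}

\begin{proof}
Put $W(\beta)=\sum_x(-1)^{\tr(x^{19}+\beta x)}$. Since $x^{19}$ is almost bent, $W(\beta)\in\{0,\pm32\}$. We first find where $W$ is nonzero.

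Let $\omega$ be the Teichm\"uller lift, and let $\wt$ denote binary weight. Stickelberger's theorem, in the form used in \cite{Ax}, says that
\[
(-1)^{\tr(x)}=\sum_{j=0}^{q-1}c_j\omega(x)^j,\qquad c_j\equiv2^{\wt(j)}\pmod{2^{\wt(j)+1}}.
\]
Therefore $W(\beta)\equiv-\sum c_jc_l\,\omega(\beta)^l\pmod q$, where the sum is over $0<j,l<511$ with $19j+l\equiv0\pmod{511}$.

If $\wt(j)+\wt(l)\le5$, then after a cyclic shift $j$ or $l$ is one of $1,3,5,9,17$. These values of $j$ give $l=492,454,416,340,188$, and these values of $l$ give $j=242,215,188,134,26$. So the total weight is at least $5$. Equality holds exactly when $l$ is a cyclic shift of $9$, $17$ or $416=32\cdot13$. Thus $W/32\equiv g\pmod2$, and $W^2=q\bigl(1-(-1)^g\bigr)$.

As in \cite{Tang}, for $\mu\ne0$ we now have
\[
\hat f_{B_{19}}(\mu)=-\sum_x(-1)^{\tr(\mu(x^{19}+(x+1)^{19}))}
=-\frac1q\sum_\beta W(\beta)^2(-1)^{\tr(\mu^{1/19}\beta)}=\hat g(\mu^{1/19}).\qedhere
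\]
\end{proof}

Let $\gf(8)=\gf(2)(\theta)$ with $\theta^3=\theta+1$. The polynomial $X^3+\theta X+1$ is irreducible over $\gf(8)$. Let $\zeta\in\gf(2^9)$ be a root. Its relative norm and trace show that $\zeta$ has order $73$ and that $\zeta+\zeta^8+\zeta^{64}=0$.

\begin{lemma}\label{lem:nine}
For $n=9$, one has $8N_{B_{19}}(\zeta,\zeta^8,\zeta^{64})=2^{18}-3\cdot2^9$.
\end{lemma}

\begin{proof}
Let $t_j$ be the trace of $\zeta^j$ to $\gf(8)$. Thus $t_0=1$, $t_1=t_2=0$ and $t_{j+3}=\theta t_{j+1}+t_j$. Write $\mathrm{tr}$ for the absolute trace of $\gf(8)$. For $\lambda\in\gf(8)$,
\[
g(\lambda\zeta^j)=\mathrm{tr}(a_j\lambda+b_j\lambda^3),\qquad a_j=t_{9j}^4,\quad b_j=t_{17j}+t_{13j}^4.
\]
Put $K(a,b)=\sum_{\lambda\in\gf(8)}(-1)^{\mathrm{tr}(a\lambda+b\lambda^3)}$. This sum is $8$ if $a=b=0$, is $-4$ if $ab^2=1$, is $4$ if $ab^2\in\{\theta^3,\theta^5,\theta^6\}$, and is $0$ otherwise. Splitting $\gf(2^9)$ into the $73$ lines $\gf(8)\zeta^j$ gives
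\[
G_r(\nu):=\frac{\hat g(\theta^\nu\zeta^r)}{32}
=\frac1{32}\Bigl(-72+\sum_{j=0}^{72}K(a_j+\theta^\nu t_{j+r},\,b_j)\Bigr).
\]
Doubling an index modulo $73$ squares $t_r$, $a_r$ and $b_r$, and $G_{2r}(2\nu)=G_r(\nu)$. So all values are determined by the following table.
\[
\begin{array}{c|ccc|rrrrrrr}
r&t_r&a_r&b_r&G_r(0)&G_r(1)&G_r(2)&G_r(3)&G_r(4)&G_r(5)&G_r(6)\\\hline
0&1&1&0&-2&0&0&0&0&0&0\\
1&0&\theta^4&0&0&0&0&0&0&0&0\\
3&1&\theta^4&1&0&2&-1&1&-1&0&-1\\
5&\theta&\theta^5&\theta^5&1&1&0&-1&0&0&1\\
9&\theta&0&\theta&-1&0&-1&0&0&1&1\\
11&\theta^2&\theta^5&0&1&0&1&0&0&-1&1\\
13&\theta^5&\theta^4&1&0&0&0&0&0&0&0\\
17&\theta^6&\theta&\theta&1&0&0&-1&-1&-1&0\\
25&\theta^2&1&\theta^6&0&1&-1&-1&0&1&0
\end{array}
\]
As a check, the $511$ values $G_r(\nu)$ have sum $16$ and sum of squares $256$, in agreement with Fourier inversion and Parseval's identity.

Since $1/19\equiv50\pmod{73}$, the $19$th roots of $\zeta,\zeta^8,\zeta^{64}$ are $\zeta^{50},\zeta^{35},\zeta^{61}$. By Lemma \ref{lem:E}, the sum over $\alpha$ in Lemma \ref{lem:N} equals $2^{15}\sum_{r=0}^{72}T_r$, where
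\[
T_r=\sum_{\nu=0}^6G_{r+35}(\nu)\,G_{r+50}(\nu)\,G_{r+61}(\nu).
\]
One has $T_{8r}=T_r$, and the table gives $T_0=0$. The $24$ nonzero orbits of $r\mapsto8r$ have size $3$. They are represented by $r,2r,4r$ for the eight nonzero row labels $r$. Among these representatives, the nonzero values of $T_r$ are
\[
\begin{array}{c|rrrrrrrrr}
r&4&9&10&11&18&22&26&34&50\\\hline
T_r&-1&2&-1&2&1&2&2&-1&2
\end{array}
\]
Hence $\sum_rT_r=3\cdot8$, and the result follows from Lemma \ref{lem:N}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:welch}}]
Put $D(x)=(x+1)^s+x^s$, and let $Z$ be the set of solutions in $\gf(q)^3$ of
\[
\zeta D(x)+\zeta^8D(y)+\zeta^{64}D(z)=0.
\]
The map $D$ is two-to-one. If $\AP_{n,s}$ were a $3$-design, Lemma \ref{lem:N} would give
\[
|Z|=q^2=(2^{18})^{p^a}\equiv2^{18}\pmod p.
\]

The Galois group of $\gf(q)$ over $\gf(2^9)$ is a $p$-group acting on $Z$. Its fixed points are the solutions in $\gf(2^9)^3$. For both exponents, $s\equiv19\pmod{511}$. So Lemma \ref{lem:nine} gives
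\[
|Z|\equiv2^{18}-3\cdot2^9\pmod p.
\]
These two congruences are incompatible for $p\ge5$.
\end{proof}

\section{Summary and concluding remarks}\label{sec:summary}

The results of this paper are as follows.
\begin{itemize}
\item The code and the $2$-rank of every design $\KA_{n,i}$ are determined. This proves Conjectures 6 and 7 of \cite{Tang} and the first assertion of Conjecture 5.
\item Every design $\KA_{n,i}$ and its code have full automorphism group $\AGaL(1,q)$. With their complements, the designs form exactly $\phi(n)-1$ isomorphism classes.
\item Conjectures 3 and 4 of \cite{Tang} fail for infinitely many $n$.
\end{itemize}

Two questions are not settled here. The second assertion of Conjecture 5 is reduced to the set comparisons \eqref{eq:reduce}, but is proved only in the cases covered by Propositions \ref{prop:AP} and \ref{prop:comp}. We also do not know whether the Welch and Niho functions fail to give $3$-designs for every odd $n\ge9$.

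\end{document}
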